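\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\q}{{\protect\underline{\mathsf{q}}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\om}{Hom}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the level one basis theorem]
{A short proof of the level one basis theorem for Frenkel--Jing operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko\v{z}i\'c constructed nonlocal $\q$-vertex algebras and used them to
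attach two spaces of vertex operators to the level one modules of
$U_q(\widehat{\mathfrak{sl}}_2)$. He found monomial bases of these spaces
and showed that their characters are the Rogers--Ramanujan sums. We give
short, self-contained proofs of these results. The $\q$-Taylor formula
yields both the associativity axiom and an upper bound for the dimensions.
A single matrix coefficient reduces the linear independence of the bases
to that of the series $z^ne^{\mu z}$.
\end{abstract}

\maketitle

\section*{Introduction}

Principal subspaces of standard $\widehat{\mathfrak{sl}}_2$-modules were
introduced by B.~L.~Feigin and A.~V.~Stoyanovsky \cite{FS}. At level one
their characters are the sum sides of the Rogers--Ramanujan identities,
which can be seen by realizing the dual spaces as symmetric polynomials
with prescribed zeros. For $U_q(\widehat{\mathfrak{sl}}_2)$, J.~Ding and
T.~Miwa \cite{DM} located the zeros of products of the Frenkel--Jing
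operator $x(z)$ of \cite{FJ}. Ding and Feigin \cite{DF} then obtained a
polynomial model after replacing $x(z)$ by a commutative operator.

In \cite{Ko1}, S.~Ko\v{z}i\'c developed a setting for the noncommutative
operator $x(z)$ itself. He defined $r$th products of quasi-commutative
elements of $\mathcal{E}(L)=\om(L,L((z)))$ by means of the
$\q$-derivative, and proved the following construction theorem.

\begin{thm*}[\textbf{\ref{main}}]
Every quasi-commutative subset of $\mathcal{E}(L)$ is contained in a
unique smallest nonlocal $\q$-vertex algebra $V\subseteq\mathcal{E}(L)$.
\end{thm*}

Now let $\q=q^2$, $a_0(z)=1$ and $a_1(z)=\mathcal{Y}(z)$, where
$\mathcal{Y}(z)$ is the operator of Y.~Koyama \cite{Koy}. Let $W_{i,\q}$ be
the span of all monomials $x(z)_{l_m}\cdots x(z)_{l_1}a_i(z)$ with
$m\geq0$ and $l_k\leq-1$. The main application in \cite{Ko1} is the
description of these spaces.

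\begin{thm*}[\textbf{\ref{basis}} and \textbf{\ref{rr}}]
For $i=0,1$, the monomials with $l_1\leq-1-i$ and $l_2,\dots,l_m\leq-3$
form a basis of $W_{i,\q}$, and
\[
\ch_{\q}W_{i,\q}=\sum_{m\geq0}\frac{t^{m^2+im}}{(1-t)(1-t^2)\cdots(1-t^m)}.
\]
\end{thm*}

These are Theorems 3.13, 4.8, 4.12 and 4.13 of \cite{Ko1}, in the
numbering of the arXiv version. There, the construction uses Zorn's lemma
and a comparison of triple sums. Spanning is proved by straightening
monomials with two families of quadratic relations. Linear independence
rests on three lemmas about normally ordered products, proved by
conjugating a minimal relation with halves of vertex operators. The
character is found by a bijection of diagrams. A graded, higher level
version of the basis theorem, whose proof also uses Koyama's operators,
appears in \cite{Ko2}. Our proofs need none of these steps and use no
result of either paper.

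In Section \ref{sec2} we write the vertex operator of $a(z)$ as $a(z+wR)$,
where $R$ is the dilation $z\mapsto z\q$. Associativity then reduces to
$(z+v)+u=z+(u+v)$. In Section \ref{sec3} we observe that the substitution
$z_k\mapsto z+w_kR$ reproduces, in the variables $w_k$, the zeros between
neighbouring factors of $x(z_1)\cdots x(z_m)a_i(z_{m+1})$. This bounds the
dimensions from above. We then show that one matrix coefficient sends the
proposed basis vectors to exponential polynomials with distinct leading
terms. The cases $i=0,1$ are handled together. The separate results of
\cite{Ko1} on commutative operators and quasi-particles are not discussed.

Several ideas are borrowed. The $\q$-Taylor formula is classical
\cite{Sch,KC}. Its relation to the products, in analogy with Borcherds'
construction \cite{B}, is pointed out in \cite[Remark 3.15]{Ko1}. Bounding
dimensions by divisibility is the method of \cite{FS}, applied here to
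nonsymmetric polynomials. Singling out an extreme $\q$-shift in each
monomial goes back to the proof of \cite[Theorem 4.8]{Ko1}.

\section{Preliminaries}

\subsection{Quantum calculus}
Let $\q$ be an indeterminate and $\F\supseteq\mathbb{C}(\q)$ a field. For
$n\in\Z$ and $r\geq0$ put
\[
[n]_\q=\frac{\q^n-1}{\q-1},\qquad [r]_\q!=[1]_\q\cdots[r]_\q,\qquad
\gauss{n}{r}_\q=\frac{[n]_\q\cdots[n-r+1]_\q}{[r]_\q!}.
\]
For a formal series $a(z)$, let $Ra(z)=a(z\q)$, and let $a^{[r]}(z)$ be
the image of $a(z)$ under the $r$th power of the $\q$-derivative
$\frac{1}{(1-\q)z}(1-R)$. Expanding this power gives
\begin{equation}\label{shifts}
a^{[r]}(z)=z^{-r}\sum_{j=0}^{r}c_{r,j}\,a(z\q^j),\qquad
c_{r,j}\in\F,\quad c_{r,0}=(1-\q)^{-r}\neq0.
\end{equation}

\begin{pro}[$\q$-Taylor formula]\label{taylor}
In an algebra of formal power series, let $y$ be invertible, let $u$ have
no constant term, and suppose that $uy=\q yu$. Then every Laurent
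polynomial $a$ satisfies
\[
a(y+u)=\sum_{r\geq0}\frac{a^{[r]}(y)}{[r]_\q!}\,u^r.
\]
\end{pro}

\begin{proof}
For $a(z)=z^n$ the right side is
$B_n=\sum_r\gauss{n}{r}_\q y^{n-r}u^r$. We have $B_0=1$, and Pascal's rule
$\q^r\gauss{n}{r}_\q+\gauss{n}{r-1}_\q=\gauss{n+1}{r}_\q$ gives
$B_n\cdot(y+u)=B_{n+1}$ for all $n\in\Z$.
\end{proof}

\subsection{Level one representations of $U_q(\widehat{\mathfrak{sl}}_2)$}
\label{rep}
In this subsection and in Section \ref{sec3} we take
$\F=\mathbb{C}(q^{1/2})$ and $\q=q^2$, and write
$[r]=(q^r-q^{-r})/(q-q^{-1})$. Consider the commutative algebra
\[
L=\F[h(-1),h(-2),\dots]\otimes\F[e^{\pm\lambda}]=L_0\oplus L_1,
\]
where $L_0$ and $L_1$ contain the even and the odd powers of $e^\lambda$
respectively. For $r>0$, let $h(r)$ act as
$\frac{[2r][r]}{r}\,\partial/\partial h(-r)$. Put $\alpha=2\lambda$ and
$z^{\partial_{k\lambda}}e^{l\lambda}=z^{kl/2}e^{l\lambda}$. The operators
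of \cite{FJ} and \cite{Koy}, normalized as in \cite{Ko1}, are
\begin{align*}
x(z)&=\exp\Big(\sum_{r\geq1}\frac{q^{-r/2}}{[r]}h(-r)z^r\Big)
\exp\Big(-\sum_{r\geq1}\frac{q^{-r/2}}{[r]}h(r)z^{-r}\Big)
\otimes e^{\alpha}z^{\partial_\alpha},\\
\mathcal{Y}(z)&=\exp\Big(\sum_{r\geq1}\frac{q^{r/2}}{[2r]}h(-r)z^r\Big)
\exp\Big(-\sum_{r\geq1}\frac{q^{r/2}}{[2r]}h(r)z^{-r}\Big)
\otimes e^{\lambda}(-z)^{\partial_\lambda}.
\end{align*}
The spaces $L_0,L_1$ carry the two level one integrable highest weight
modules, but we need only these formulas. We regard $a_0(z)=1$ and
$a_1(z)=\mathcal{Y}(z)$ as elements of $\om(L_0,L_i((z)))$, $i=0,1$.
Normal ordering moves the $h(r)$ with $r>0$ and the operators
$z^{\partial}$ to the right, so normally ordered products are Laurent
series in all variables jointly.

\begin{pro}\label{ope}
On $L_0$ we have
\begin{equation}\label{product}
x(z_1)\cdots x(z_m)a_i(z_{m+1})
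=P(z_1,\dots,z_{m+1})\,{:}x(z_1)\cdots x(z_m)a_i(z_{m+1}){:}\,,
\end{equation}
where
\[
P=\prod_{1\leq j<k\leq m}(z_j-z_k)(z_j-\q^{-1}z_k)
\prod_{j=1}^{m}(z_j-z_{m+1})^i .
\]
\end{pro}

\begin{proof}
Use $e^Ae^B=e^{[A,B]}e^Be^A$, valid when $[A,B]$ is a scalar. Normally
ordering the pairs $x(z_j)x(z_k)$ and $x(z_j)\mathcal{Y}(z_k)$ produces,
respectively, the factors
\begin{align*}
z_j^2\exp\Big(-\sum_{r\geq1}\frac{1+q^{-2r}}{r}\,\frac{z_k^r}{z_j^r}\Big)
&=(z_j-z_k)(z_j-\q^{-1}z_k),\\
z_j\exp\Big(-\sum_{r\geq1}\frac{1}{r}\,\frac{z_k^r}{z_j^r}\Big)
&=z_j-z_k.\qedhere
\end{align*}
\end{proof}

\section{Nonlocal $\q$-vertex algebras}\label{sec2}

\subsection{Definition}
Here $L$ is any vector space over $\F\supseteq\mathbb{C}(\q)$. We recall
the notions of \cite[Section 3]{Ko1}. A sequence $(b_1,\dots,b_m)$ in
$\mathcal{E}(L)$ is \emph{quasi-commutative} if
\[
b_1(z_1)\cdots b_m(z_m)\in\om(L,L((z_1,\dots,z_m))).
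\]
A set is quasi-commutative if all finite sequences in it are. For a
quasi-commutative pair $(a,b)$ and $r\geq0$, put $a_rb=0$ and
\begin{equation}\label{products}
(a_{-r-1}b)(z)=\frac{1}{[r]_\q!}\,a^{[r]}(z)\,b(z\q^r),\qquad
Y(a,w)b=\sum_{r\geq0}(a_{-r-1}b)\,w^r.
\end{equation}
As in the construction theorem of \cite{Ko1}, subspaces of
$\mathcal{E}(L)$ are always taken with these products.

\begin{defn}
A subspace $V\subseteq\mathcal{E}(L)$ containing $1$ is a \emph{nonlocal
$\q$-vertex algebra} if the products are defined on $V$, preserve $V$, and
satisfy, for $a,b,c\in V$:
\begin{enumerate}
\item[(v1)] $a_rb=0$ for all large $r$;
\item[(v2)] $Y(1,z_0)$ is the identity;
\item[(v3)] $Y(a,z_0)1\in a+z_0V[[z_0]]$;
\item[(v4)] $Y(a,z_0+z_2)Y(b,z_2)c=Y(Y(a,z_0)b,z_2)c$.
\end{enumerate}
In (v4) we have $z_2z_0=\q z_0z_2$, $z_0z=\q zz_0$ and $z_2z=\q zz_2$.
With the ordering conventions of \cite[Section 3.1]{Ko1}, this axiom reads
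\begin{equation}\label{assoc}
\sum_{r,s\geq0}a_{-r-1}(b_{-s-1}c)\;z_2^s(z_0+z_2)^r
=\sum_{r,s\geq0}(a_{-r-1}b)_{-s-1}(R^rc)\;z_0^rz_2^s .
\end{equation}
\end{defn}

\begin{rem}\label{termwise}
By \eqref{shifts}, an iterated product of a quasi-commutative sequence
$(b_1,\dots,b_m)$ is a finite linear combination of series
$z^{-N}b_1(z\q^{j_1})\cdots b_m(z\q^{j_m})$, with coefficients independent
of the $b_k$. On each vector, $b_1(z_1)\cdots b_m(z_m)$ has only finitely
many terms of each total degree. Hence iterated products can be computed
term by term, as if each $b_k$ were a power of $z$.
\end{rem}

\subsection{Construction}
Let $a,b$ be Laurent polynomials. Multiplying the formula of Proposition
\ref{taylor} on the right by $b(y)$, we get
\begin{equation}\label{key}
a(y+u)\,b(y)=\sum_{r\geq0}(a_{-r-1}b)(y)\,u^r .
\end{equation}
In particular, we may take for $y$ multiplication by $z$, and $u=wR$ with
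$w$ a central variable. Applying both sides to $1$ gives
\begin{equation}\label{Yop}
Y(a,w)b=a(z+wR)\,b.
\end{equation}

\begin{thm}\label{main}
Every quasi-commutative subset $\mathcal{S}\subseteq\mathcal{E}(L)$ is
contained in a unique smallest nonlocal $\q$-vertex algebra
$V\subseteq\mathcal{E}(L)$.
\end{thm}

\begin{proof}
Let $A$ be the span of the series
$z^nb_1(z\q^{j_1})\cdots b_m(z\q^{j_m})$ with $m\geq0$,
$b_k\in\mathcal{S}$ and $n,j_k\in\Z$. It is quasi-commutative, because
rescaling and identifying variables preserves the property of being a
joint Laurent series. By \eqref{shifts} it is closed under the products.
So all iterated products of elements of $\mathcal{S}\cup\{1\}$ are defined
and lie in $A$. Their span $V$ is closed under the products and lies in
every nonlocal $\q$-vertex algebra containing $\mathcal{S}$. Axioms
(v1)--(v3) are immediate from the definition of the products.

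By Remark \ref{termwise}, it suffices to check \eqref{assoc} when $a,b,c$
are powers of $z$. Work with formal power series in $u,v$ over
$\F[z^{\pm1}]$, where $uz=\q zu$, $vz=\q zv$ and $uv=\q vu$. Formula
\eqref{key} applies to each of the pairs $(z,v)$, $(z,u+v)$ and $(z+v,u)$.
Expand $a(z+u+v)\,b(z+v)\,c(z)$ in two ways, starting with the last two
factors or with the first two. Since $u^rc(z)=(R^rc)(z)u^r$, we obtain
\[
\sum_{r,s\geq0}a_{-r-1}(b_{-s-1}c)\;(u+v)^rv^s
=\sum_{r,s\geq0}(a_{-r-1}b)_{-s-1}(R^rc)\;v^su^r .
\]
Now reverse all words in $u,v$ and rename $u,v$ as $z_0,z_2$. This turns
$uv=\q vu$ into $z_2z_0=\q z_0z_2$, and the last identity into
\eqref{assoc}.
\end{proof}

The verification of \eqref{assoc} applies unchanged when
$c\in\om(K,L((z)))$ for another space $K$, provided that
$a(z_1)b(z_2)c(z_3)$ is a joint Laurent series. It therefore also gives
the associativity axiom for the modules of \cite{Ko1}.

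\section{Principal subspaces and Frenkel--Jing operators}\label{sec3}

\subsection{The spaces $W_{i,\q}$}
We return to the setting of Subsection \ref{rep} and fix $i\in\{0,1\}$.
By Proposition \ref{ope}, the monomials
\[
x_\br=x(z)_{-r_1-1}\cdots x(z)_{-r_m-1}\,a_i(z)\in\om(L_0,L_i((z))),
\qquad \br=(r_1,\dots,r_m)\in\Z_{\geq0}^m,
\]
are well defined, and Remark \ref{termwise} applies to them. The products
are nested from the right, and $m=0$ is allowed. By definition, $W_{i,\q}$
is the $\F$-span of all $x_\br$. In the notation of the Introduction,
$l_k=-r_{m+1-k}-1$. We call $\br$ \emph{admissible} if
\[
r_1,\dots,r_{m-1}\geq2\qquad\text{and}\qquad r_m\geq i,
\]
the empty tuple included. Let $W(m,N)$ be the span of the $x_\br$ with
$\br\in\Z_{\geq0}^m$ and $r_1+\dots+r_m=N$.

\subsection{Basis for $W_{i,\q}$}

\begin{lem}\label{upper}
The dimension of $W(m,N)$ is at most the number of admissible $m$-tuples
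with sum $N$.
\end{lem}

\begin{proof}
We may assume $m\geq1$. Take central variables $w_1,\dots,w_m$, set
$w_{m+1}=0$, and put $Z_k=z+w_kR$. Define a linear map $\sigma$ by
\[
\sigma(z_1^{n_1}\cdots z_{m+1}^{n_{m+1}})
=Z_1^{n_1}\cdots Z_{m+1}^{n_{m+1}}\cdot1
\in\F[z^{\pm1}][[w_1,\dots,w_m]].
\]
It preserves total degree, so it extends termwise to joint Laurent series.
By \eqref{Yop},
\[
\sigma\big(x(z_1)\cdots x(z_m)a_i(z_{m+1})\big)
=\sum_\br x_\br\,w_1^{r_1}\cdots w_m^{r_m}.
\]
By \eqref{product}, the argument of $\sigma$ is a joint Laurent series
multiplied by
\[
\Delta(z_1,\dots,z_{m+1})
=(z_m-z_{m+1})^i\prod_{k=1}^{m-1}(z_k-z_{k+1})(z_k-\q^{-1}z_{k+1}).
\]
We have $Z_k-Z_{k+1}=(w_k-w_{k+1})R$ and $Rz=\q zR$, whence
\[
Z_k(Z_k-Z_{k+1})-\q^{-1}(Z_k-Z_{k+1})Z_{k+1}
=(w_k-w_{k+1})(w_k-\q^{-1}w_{k+1})R^2 .
\]
The left side is the $k$th quadratic factor of $\Delta$ evaluated at
$Z_k,Z_{k+1}$, with $Z_k$ written to the left of $Z_{k+1}$. Therefore
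\[
\sigma(\Delta\,z_1^{n_1}\cdots z_{m+1}^{n_{m+1}})
=\Delta(w_1,\dots,w_m,0)\;
Z_1^{n_1}R^2Z_2^{n_2}\cdots R^2Z_m^{n_m}R^{i}Z_{m+1}^{n_{m+1}}\cdot1 .
\]
Summing termwise, we find a series
$H\in\om(L_0,L_i((z)))[[w_1,\dots,w_m]]$ such that
\[
\sum_\br x_\br\,w_1^{r_1}\cdots w_m^{r_m}=\Delta(w_1,\dots,w_m,0)\,H .
\]
The polynomial $\Delta$ is homogeneous of degree $2m-2+i$. So $W(m,N)$
lies in the span of the coefficients of $H$ at the monomials of degree
$N-(2m-2+i)$. Adding $(2,\dots,2,i)$ to the exponents is a bijection from
these monomials to the admissible $m$-tuples with sum $N$.
\end{proof}

\begin{lem}\label{lower}
The operators $x_\br$ with $\br$ admissible are linearly independent.
\end{lem}

\begin{proof}
Let $\chi\colon L\to\F$ be the algebra homomorphism with
$h(-1)\mapsto q^{1/2}$, $e^\lambda\mapsto1$ and $h(-r)\mapsto0$ for
$r\geq2$. Let $\varphi$ be the matrix coefficient which applies an operator
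to $1\otimes1\in L_0$ and then applies $\chi$. With $\kappa=\q/(1+\q)$,
formula \eqref{product} gives
\[
\varphi\big(x(z_1)\cdots x(z_m)a_i(z_{m+1})\big)
=P(z_1,\dots,z_{m+1})\,e^{z_1+\dots+z_m+i\kappa z_{m+1}}.
\]
Put $s_0=0$, $s_k=r_1+\dots+r_k$ and $N=s_m$. By \eqref{shifts} and
\eqref{products},
\[
x_\br=z^{-N}\sum_{\bj}c_\bj\,
x(z\q^{j_1})\cdots x(z\q^{j_m})\,a_i(z\q^N),\qquad s_{k-1}\leq j_k\leq s_k,
\]
where $c_\bj\in\F$ and $c_\bj\neq0$ for $\bj=(s_0,\dots,s_{m-1})$. Hence,
with $n=m(m-1+i)-N$,
\begin{equation}\label{exppoly}
\varphi(x_\br)=\sum_\bj c_\bj\,P(\q^{j_1},\dots,\q^{j_m},\q^N)\;
z^n\,e^{(\q^{j_1}+\dots+\q^{j_m}+i\kappa\q^N)z}.
\end{equation}

The series $z^ne^{\mu z}$, with $n\in\Z$ and $\mu\in\mathbb{Q}(\q)$, are
linearly independent over $\F$, because the spaces $\F[z]e^{\mu z}$ lie in
distinct generalized eigenspaces of $d/dz$. Order $\mathbb{Q}(\q)$ by
viewing $\q$ as a transcendental real number in $(0,1)$, and order these
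series lexicographically by $(\mu,n)$. The greatest series in
\eqref{exppoly} arises only from $\bj=(s_0,\dots,s_{m-1})$, and it has
\[
\mu=\q^{s_0}+\dots+\q^{s_{m-1}}+i\kappa\q^N .
\]
If $\br$ is admissible, its coefficient is nonzero. Indeed,
$s_0,\dots,s_{m-1}$ increase in steps of at least $2$, and
$N\geq s_{m-1}+i$, so no factor of $P$ vanishes.

Finally, the pair $(\mu,n)$ determines $\br$. The value of the rational
function $\mu$ at $\q=1$ is $m+i/2$, which gives $m$. Then $n$ gives
$N=s_m$, and the polynomial $\mu-i\kappa\q^N$ gives $s_0,\dots,s_{m-1}$.
Thus the series $\varphi(x_\br)$ with $\br$ admissible have distinct
leading terms, so they are linearly independent.
\end{proof}

\begin{thm}\label{basis}
For $i=0,1$, the operators $x_\br$ with $\br$ admissible form a basis of
$W_{i,\q}$.
\end{thm}

\begin{proof}
They are independent by Lemma \ref{lower}. By Lemma \ref{upper}, those of
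length $m$ and sum $N$ must then span $W(m,N)$. The spaces $W(m,N)$
together span $W_{i,\q}$.
\end{proof}

\subsection{The Rogers--Ramanujan sums}
The grading of $W_{i,\q}$ in \cite[Section 4.3]{Ko1} assigns to the basis
vector $x_\br=x(z)_{l_m}\cdots x(z)_{l_1}a_i(z)$ the degree
\[
\deg_\q x_\br=-\sum_{k=1}^m(l_1+\dots+l_k+k-1)=m+r_1+2r_2+\dots+mr_m .
\]
The character $\ch_\q W_{i,\q}$ is the generating series of the dimensions
of the homogeneous components. We call its variable $t$, to keep it apart
from the parameter $q$.

\begin{thm}\label{rr}
For $i=0,1$,
\[
\ch_{\q}W_{i,\q}=\sum_{m\geq0}\frac{t^{m^2+im}}{(1-t)(1-t^2)\cdots(1-t^m)}.
\]
\end{thm}

\begin{proof}
The empty tuple contributes $1$. For $m\geq1$, the admissible $m$-tuples
are $(2,\dots,2,i)+\Z_{\geq0}^m$. The tuple $(2,\dots,2,i)$ has degree
$m+m(m-1)+im=m^2+im$, and raising $r_k$ by one raises the degree by $k$.
Summing the $m$ geometric series gives the $m$th term of the formula.
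\end{proof}

\end{document}
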